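\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Singularities of orders with Krull--Gabriel dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14; Secondary 16G30, 16G60, 16G70.}

\begin{document}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\LL{\Lambda}
\def\sCC{\underline{\mathcal C}}
\def\mod{\operatorname{mod}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\sHom{\underline{\operatorname{Hom}}}
\def\sEnd{\underline{\operatorname{End}}}
\def\cEnd{\overline{\operatorname{End}}}
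\def\KGdim{\operatorname{KGdim}}
\def\NP{\operatorname{NP}}
\def\rad{\operatorname{rad}}
\def\soc{\operatorname{soc}}
\def\Spec{\operatorname{Spec}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\Z{\mathbb Z}

\begin{abstract}
Let $\LL$ be an order over a complete Cohen--Macaulay local ring, and consider the finitely presented functors on its stable category of maximal Cohen--Macaulay modules. Hiramatsu and Yoshino studied the case where this functor category has Krull--Gabriel dimension at most $1$. We assume only that the dimension exists. We show that the stable category is then semisimple at every non-maximal prime; for a commutative ring, the punctured spectrum has at worst ordinary double points. We also show that the dimension does not exist for a two-dimensional isolated singularity of infinite Cohen--Macaulay type. Finally, a commutative surface singularity of Krull--Gabriel dimension $n\ge 1$ has at most $n-1$ singular curves, and a chain of $n$ planes attains this bound for every $n\ge2$.
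\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

The Krull--Gabriel dimension, which goes back to Gabriel \cite{Ga62} and Geigle \cite{Ge85}, counts how often the objects of finite length must be factored out before an abelian category is exhausted. For the finitely presented functors on the modules over an artin algebra, it is $0$ exactly in finite representation type, it is $2$ in the tame hereditary case \cite{Ge85}, and it is never $1$ \cite{He97,Kr98}.

Let $(R,\m,k)$ be a complete Cohen--Macaulay local ring with punctured spectrum $U=\Spec R\setminus\{\m\}$, and let $\LL$ be an $R$-order. We write $\CC(\LL)$ for the category of maximal Cohen--Macaulay (MCM) $\LL$-modules, and $\AA=\mod\sCC(\LL)$ for the category of finitely presented functors on its stable category. Hiramatsu \cite{Hi22} found that $\KGdim\AA=2$ for the hypersurfaces $(A_\infty)$ and $(D_\infty)$; see \cite{Pu18,LP19} for related computations on curves. For general orders, Hiramatsu and Yoshino proved the following.

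\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{HY26}}]\label{I1}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $\LL$ is Gorenstein and $\KGdim\AA\le1$, then $\LL$ is an isolated singularity.
\item If $\LL$ is an isolated singularity of uncountable CM representation type, then $\KGdim\AA>1$.
\end{enumerate}
\end{theorem}

Both statements concern the first two steps of the Krull--Gabriel filtration. Our aim is to treat the whole filtration. We write $\KGdim\AA<\infty$ if the dimension exists as an ordinal, finite or not. This weak hypothesis already restricts the singularities of an arbitrary order.

\begin{theorem}[Theorems \ref{B3} and \ref{C4}, Corollary \ref{B4}]\label{I2}
Let $\LL$ be any $R$-order with $\KGdim\AA<\infty$.
\begin{enumerate}[\rm(1)]
\item For $\p\in U$, every MCM $\LL_\p$-module has a semisimple stable endomorphism ring, and is projective if $\dim R/\p\ge2$. If $\LL=R$, then $R_\p$ is regular or an ordinary double point.
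\item An indecomposable MCM $\LL$-module is nonprojective at no more than two points of $U$, and at no more than one if $\LL$ is Gorenstein or $\KGdim\AA\le2$. If $\KGdim\AA\le1$, then $\LL$ is an isolated singularity.
\end{enumerate}
\end{theorem}

The bounds in (2) are optimal (Remark \ref{E5}), and the last sentence is Theorem \ref{I1}(1) without the Gorenstein hypothesis. Part (1) may be compared with the theorem of Huneke and Leuschke \cite{HL03} that a complete Cohen--Macaulay local ring of countable CM type has a singular locus of dimension at most one.

In dimension two, we strengthen both the hypothesis and the conclusion of Theorem \ref{I1}(2) as far as possible: infinite type suffices, and no ordinal value occurs.

\begin{theorem}[Theorem \ref{D1}]\label{I3}
Let $\dim R=2$, and let $\LL$ be an isolated singularity of infinite CM representation type. Then $\KGdim\AA=\infty$.
\end{theorem}

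Some hypothesis on $\dim R$ is needed, as the Kronecker algebra shows. For commutative curves and surfaces, Theorem \ref{I1}(1) is the case $n=1$ of a sharp inequality.

\begin{theorem}[Theorems \ref{C5} and \ref{E1}]\label{I4}
Let $\LL=R$ and $\dim R\le2$. If $\KGdim\AA\le n$ for an integer $n\ge1$, then $U$ has at most $n-1$ singular points. For every $n\ge2$, the ring
$$k[\![x_0,\dots,x_n]\!]/(x_ix_j : |i-j|\ge2)$$
has $\KGdim\AA=n$ and exactly $n-1$ singular points on $U$.
\end{theorem}

We have not been able to decide whether this inequality holds when $\dim R\ge3$. The three theorems together determine the finite values in dimension two.

\begin{corollary}\label{I5}
The finite values of $\KGdim\AA$ for orders of dimension two are exactly $0,2,3,4,\dots$. Each is attained by a commutative ring, and only $0$ is attained by an isolated singularity.
\end{corollary}

For Theorem \ref{I2}(1), we realize all finite length modules over a costable endomorphism ring as $\Ext$ groups, up to an error with a fixed annihilator. We then build a five subspace problem which is insensitive to this error. The numerical bounds come from extensions with classes $t^a\xi$, a device which Huneke and Leuschke \cite{HL02} used to reprove Auslander's theorem on isolated singularities. For Theorem \ref{I3}, we combine the comparison of radical and socle series in \cite[Theorem 4.5]{HY26} with an Euler characteristic.

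Section \ref{A} fixes notation and gives a criterion for $\KGdim\AA=\infty$. Sections \ref{B} and \ref{C} prove Theorem \ref{I2} and the inequality in Theorem \ref{I4}. Section \ref{D} proves Theorem \ref{I3}, and Section \ref{E} computes the examples.

\section{Preliminaries}\label{A}

\begin{definition}\label{A1}
Let $\BB$ be a skeletally small abelian category. For an ordinal $\alpha$, let $\BB_\alpha$ consist of the objects of finite length in $\BB/\BB_{<\alpha}$, where $\BB_{<0}=0$ and $\BB_{<\alpha}=\bigcup_{\beta<\alpha}\BB_\beta$ for $\alpha>0$. Then $\KGdim\BB$ is the least $\alpha$ with $\BB=\BB_\alpha$, and is $\infty$ if there is none. An object is \emph{$\alpha$-critical} if it is simple in $\BB/\BB_{<\alpha}$.
\end{definition}

Finite chains of subobjects lift from a quotient category. Hence $F$ is $\alpha$-critical if and only if $F\notin\BB_{<\alpha}$ and, for each $G\subseteq F$, one of $G$ and $F/G$ is in $\BB_{<\alpha}$. Every object of $\BB_\alpha$ has a finite filtration whose factors are $\alpha$-critical or in $\BB_{<\alpha}$. A Serre subcategory $\mathcal S$ of $\BB$ satisfies $\mathcal S_\alpha=\mathcal S\cap\BB_\alpha$.

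We keep the notation of the introduction. Let $\omega$ be the canonical module of $R$ and $D$ the Matlis duality. The exact category $\CC=\CC(\LL)$ is Krull--Schmidt and has enough projective and injective objects; the latter are the summands of sums of copies of $\Hom_R(\LL,\omega)$. We write $\sEnd(M)$ and $\cEnd(M)$ for the endomorphism ring modulo maps factoring through projective and injective objects, respectively. Unmarked $\Hom$ and $\Ext$ are taken over $\LL$.

The category $\mod\CC$ of finitely presented contravariant functors is abelian, with pointwise kernels and cokernels, and the subobjects of a functor are its finitely generated subfunctors. We identify $\AA$ with the Serre subcategory of functors vanishing on $\LL$. Each $F\in\AA$ comes from an exact sequence $0\to X\to Y\to Z\to0$ in $\CC$, by means of a resolution
\begin{equation}\label{res}
0\to\Hom(-,X)\to\Hom(-,Y)\to\Hom(-,Z)\to F\to0;
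\end{equation}
see \cite[Remark 3.2]{HY26}. Thus $F$ is a quotient of $\sHom(-,Z)$ and is the kernel of $\Ext^1(-,X)\to\Ext^1(-,Y)$. All these functors belong to $\AA$. For $u\in F(M)$ and $f:N\to M$, we put $uf=F(f)(u)$, and $\langle u\rangle$ is the subfunctor generated by $u$.

The next lemma is a version of the known fact that wild hereditary algebras have no Krull--Gabriel dimension (cf.\ \cite{Ba86}).

\begin{lemma}\label{A2}
Let $F_1,\dots,F_5$ be subobjects of $F\in\AA$, and let $T\ne0$ be a $k$-vector space. Suppose that, for every finite dimensional $k$-space $V$ with subspaces $V_1,\dots,V_5$ spanning $V$, there are $C\in\CC$ and an embedding $V\otimes_kT\to F(C)$ which maps each $V_i\otimes T$ onto $F_i(C)$. Then $\KGdim\AA=\infty$.
\end{lemma}

\begin{proof}
Let $W=W_m=k\langle y,z\rangle/(y,z)^m$ and $V=W\oplus W$. Take $V_1=W\oplus0$ and $V_2=0\oplus W$, and let $V_3,V_4,V_5$ be the graphs of left multiplication by $1,y,z$. Let $C_m$ be a corresponding module. For a subobject $G\subseteq F_1$, put
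$$y\cdot G=\Bigl(\bigl((((G+F_2)\cap F_4)+F_1)\cap F_2\bigr)+F_3\Bigr)\cap F_1,$$
and define $z\cdot G$ with $F_5$ in place of $F_4$. These operations preserve inclusions. Applied to subspaces of $V_1=W$, the same formulas give left multiplication by $y$ and by $z$. For a word $w$ in $y,z$, put $G_w=w\cdot F_1$. Then $G_{wy},G_{wz}\subseteq G_w$ and $G_w(C_m)=wW_m\otimes T$.

Let $\mathcal X$ be the class of objects isomorphic to some $G_w/H$ with $H(C_m)=0$ for all $m$. They are nonzero. The subobject $(G_{wy}+H)/H$ of $G_w/H$ is in $\mathcal X$. The quotient by it contains $G_{wz}/(G_{wz}\cap(G_{wy}+H))$, which is in $\mathcal X$ because $wyW_m\cap wzW_m=0$. Suppose that $\alpha$ is least with $\mathcal X\cap\AA_\alpha\neq\emptyset$. Then each member of $\mathcal X\cap\AA_\alpha$ contains another of strictly smaller length in $\AA/\AA_{<\alpha}$, which is impossible.
\end{proof}

\section{Singular points}\label{B}

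In this section we describe the localizations of an order with $\KGdim\AA<\infty$. For $N\in\CC$, the values of $\Ext^1(-,N)$ are left modules over $\cEnd(N)$. We begin by showing that every such module is close to a value.

\begin{lemma}\label{B1}
Let $N\in\CC$ and $E=\cEnd(N)$. There is a finitely generated $R$-module $W$ with the following property. Every finitely generated left $E$-module $X$ is an $E$-submodule of $\Ext^1(C,N)$ for some $C\in\CC$, in such a way that $\Ext^1(C,N)/X$ embeds in a sum of copies of $W$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to N\xrightarrow{j}I\to N'\to0$ in $\CC$ with $I$ injective, and put $W=\Ext^1(N\oplus I,N)$. A presentation $E^b\to E^a\to X\to0$ is given by composition with some $f:N^a\to N^b$. The cokernel $C$ of $(f,j^a):N^a\to N^b\oplus I^a$ is an extension of $(N')^a$ by $N^b$, so $C\in\CC$. In the exact sequence
$$\Hom(N^b\oplus I^a,N)\to\Hom(N^a,N)\to\Ext^1(C,N)\to\Ext^1(N^b\oplus I^a,N),$$
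the first map has cokernel $X$, because a map from $N^a$ factors through an injective object if and only if it factors through $j^a$.
\end{proof}

\begin{lemma}\label{B2}
Let $E$ be a module-finite $R$-algebra, and let $\p$ be a prime with $\dim R/\p=1$ such that $E_\p$ is not semisimple. Let $t\in\m\setminus\p$ and $s\ge1$. There are left $E$-modules $X_1,\dots,X_5$ of finite length, common submodules $0\ne T\subseteq T'$ of them, and an ideal $\fb\supseteq\m E$ such that:
\begin{enumerate}[\rm(1)]
\item $T\subseteq t^sT'$, and $T=\{x\in X_i\mid \fb x=0\}$ for each $i$;
\item every $E$-homomorphism $X_i\to X_j$ with $i\neq j$ vanishes on $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radical $\mathfrak r$ of $E_\p$ is nonzero, so $\mathfrak r\ne\mathfrak r^2$. Replace $E$ by its image in $E_\p/\mathfrak r^2$, and put $J=E\cap(\mathfrak r/\mathfrak r^2)$. Then $J\ne0$, $J^2=0$ and $\p^2E=0$, and $t$ is regular on $E$ and on $E/J$. The ideal $J'=\{u\in E\mid uJ=0\}$ is proper and contains $J$. The ring $B=E/J'$ embeds in $\End_R(J)$, so $t$ is regular on $B$. Put $\fb'=J'+t^{s+1}E$ and $\fb=J'+\m E$.

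If $uJ\subseteq t^lJ$, then the image of $u$ lies in $t^l\End_R(J)$. By the Artin--Rees lemma, we can therefore choose $l\ge s+1$ such that
\begin{equation}\label{AR}
uJ\subseteq t^lJ\ \Longrightarrow\ u\in\fb'.
\end{equation}
Put $I_i=t^{il}J+t^{(11-i)l}E\subseteq\fb'$ for $1\le i\le5$. Then $E/I_i$ has finite length. We claim that $uI_j\subseteq I_i$ with $i\ne j$ forces $u\in\fb'$. If $j>i$, then $t^{(11-j)l}u\in J+t^{(11-i)l}E$, so $u\in J+t^lE\subseteq\fb'$. If $j<i$, then $t^{jl}uJ\subseteq I_i\cap J=t^{il}J$, and \eqref{AR} applies.

Thus every homomorphism $E/I_j\to E/I_i$ of right modules with $i\ne j$ becomes zero in $E/\fb'$. Take
$$X_i=D(E/I_i),\qquad T'=D(E/\fb'),\qquad T=D(E/\fb).$$
Then (2) and the second half of (1) hold by duality. Finally, $T'=D(B/t^{s+1}B)$, so $t^sT'=D(B/tB)\supseteq D(B/\m B)=T\neq0$.
\end{proof}

We can now prove the main result of this section. The zero ring counts as semisimple.

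\begin{theorem}\label{B3}
Suppose that $\KGdim\AA<\infty$. Let $\p\in U$ and $L\in\CC(\LL_\p)$. Then $\cEnd(L)$ and $\sEnd(L)$ are semisimple. If $\dim R/\p\ge2$, then $L$ is projective.
\end{theorem}

\begin{proof}
The module $L$ is a summand of $N_\p$ for some $N\in\CC$. Indeed, write $L=X_\p$ with $X$ finitely generated, and take an MCM approximation $N\to X$ \cite{AB89}. Its kernel has a finite resolution by injective objects of $\CC$, so the approximation splits at $\p$.

Assume first that $\dim R/\p=1$. Put $E=\cEnd(N)$, and suppose that $E_\p$ is not semisimple. Fix $t\in\m\setminus\p$, and choose $c$ such that $t^c$ kills the $t$-power torsion of the module $W$ of Lemma \ref{B1}. Apply Lemma \ref{B2} with $s=c+1$. Put $F=\Ext^1(-,N)$ and
$$F_i(C)=\sum_{f\in\Hom_E(X_i,F(C))}f(T).$$
A presentation of $X_i$ exhibits $\Hom_E(X_i,F(-))$ as the kernel of a morphism $F^a\to F^b$. Evaluation at finitely many $R$-generators of $T$ gives morphisms from this kernel to $F$, and $F_i$ is the sum of their images. Hence $F_i\in\AA$.

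We verify the hypothesis of Lemma \ref{A2}. Given $V=V_1+\dots+V_5$, put $n_i=\dim V_i$ and identify $V_i\otimes T$ with $T^{n_i}\subseteq X_i^{n_i}$. Let $K$ be the kernel of $\bigoplus V_i\otimes T\to V\otimes T$, and let
$$\pi:\widetilde X=\bigoplus_i X_i^{n_i}\longrightarrow X=\widetilde X/K$$
be the projection. Then $V\otimes T\subseteq X$, and $\pi$ is injective on each $X_i^{n_i}$. Since $tK=0$, there is $\sigma:X\to\widetilde X$ with $\pi\sigma=t$. Choose $C$ with $X\subseteq F(C)$ as in Lemma \ref{B1}. Clearly $V_i\otimes T\subseteq F_i(C)$.

Conversely, let $f:X_i\to F(C)$ be $E$-linear and let $x\in T$. By the choice of $c$, the image of $t^cf$ lies in $X$, so $g=\sigma\circ t^cf:X_i\to\widetilde X$ is defined. Write $x=t^{c+1}x'$ with $x'\in T'$. Then $f(x)=\pi g(x')$, and $g(x')\in X_i^{n_i}$ by Lemma \ref{B2}(2). As $\fb f(x)=0$ and $\pi$ is injective on $X_i^{n_i}$, we get $g(x')\in T^{n_i}$. Thus $F_i(C)=V_i\otimes T$, and Lemma \ref{A2} gives a contradiction. So $E_\p$ and its corner $\cEnd(L)$ are semisimple.

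Since this holds for all $L$, every morphism $f$ in $\CC(\LL_\p)$ satisfies $fgf=f$ modulo injectives for some $g$. Apply this to the first map $f$ of a sequence $0\to\Omega L\to P\to L\to0$ with $P$ projective. We find that $\sHom(-,L)$, the kernel of $\Ext^1(-,f)$, is a summand of $\Ext^1(-,\Omega L)$; these are functors on $\CC(\LL_\p)$. An endomorphism of $\Ext^1(-,\Omega L)$ lifts to a resolution \eqref{res} with $X=\Omega L$ and $Y$ injective, so it comes from $\cEnd(\Omega L)$. Hence this functor has a semisimple endomorphism ring, of which $\sEnd(L)$ is a corner.

If $\dim R/\p\ge2$, choose $\p'\supsetneq\p$ with $\dim R/\p'=1$. The rings $\sEnd(N)_{\p'}$ and $\cEnd(N)_{\p'}$ are semisimple, hence killed by $\p'$. So they vanish at $\p$.
\end{proof}

We call a local ring an \emph{ordinary double point} if its completion is $Q/(f)$, where $(Q,\n)$ is regular local, $0\neq f\in\n^2$, and the quadratic form $q$ defined by $f$ on $V=(\n/\n^2)^*$ has zero radical. The last condition means that no $v\ne0$ satisfies $q(v+w)=q(w)$ for all $w$; in characteristic not $2$, it says that $q$ is nondegenerate. Such a ring has multiplicity two.

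\begin{corollary}\label{B4}
Let $\LL=R$ and $\KGdim\AA<\infty$. For $\p\in U$, the ring $S=R_\p$ is regular or an ordinary double point.
\end{corollary}

\begin{proof}
Let $L$ be an MCM $S$-module. Its minimal syzygy $\Omega L$ has no free summand, since modulo a system of parameters it is killed by the socle of the ring. A class in $\Ext^1_S(L,S)$ is given by a map $f:\Omega L\to S$. Choose $g$ with $fgf=f$ modulo injectives. The element $fg\in S$ is a nonunit, so $f$ factors through an injective object, and the class is zero. Hence $S$ is Gorenstein.

Suppose that $S$ is not regular, and let $\kappa$ be its residue field. By \cite{Bu21}, $\sCC(S)$ is the singularity category of $S$, and $H^i=\Hom(\kappa,\kappa[i])$, computed there, equals $\Ext^i_S(\kappa,\kappa)$ for $i\gg0$. Idempotents $\epsilon,\epsilon'$ of a finite dimensional semisimple algebra $A$ satisfy $2\dim \epsilon A\epsilon'\le\dim \epsilon A\epsilon+\dim \epsilon'A\epsilon'$. Taking $A=\End(\kappa\oplus\kappa[i])$, we get $\dim H^i\le\dim H^0$. So $\kappa$ has bounded Betti numbers, and $S$ is a hypersurface \cite[Remark 8.1.1]{Av98}.

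By \cite{Sj76} (see \cite[Example 10.2.2]{Av98}), the algebra $\Ext_S^*(\kappa,\kappa)$ is generated by $V=\Ext_S^1(\kappa,\kappa)$ and a central element $\zeta$ of degree two with $v^2=q(v)\zeta$, and it is finite free over $\kappa[\zeta]$. Multiplication by $\zeta$ is bijective in large degrees, so the cone of $\zeta$ is perfect and $H^*=\Ext_S^*(\kappa,\kappa)[\zeta^{-1}]$. A vector $v$ in the radical of $q$ has $v^2=0$ and anticommutes with $V$. Thus $vH^{-1}v=0$. Semisimplicity gives $v\in vH^{-1}v$, so $v=0$.
\end{proof}

\section{Nonprojective loci}\label{C}

Throughout this section we assume that $\KGdim\AA<\infty$. For $M\in\CC$, put
$$\NP(M)=\{\p\in U\mid M_\p\text{ is not projective}\}.$$
This is the support of $\sEnd(M)$ in $U$. By Theorem \ref{B3}, it is a finite set of primes with $\dim R/\p=1$. We say that $\xi\in\Ext^1(M,N)$ is \emph{concentrated at $\p$} if $\p$ is the only point of $U$ with $\xi_\p\ne0$. If $\p\in U$ and $\xi_\p\ne0$, then some multiple of $\xi$ is concentrated at $\p$. If $\p\in\NP(M)$, then $\Ext^1(M,N)_\p\ne0$ for some indecomposable summand $N$ of $\Omega M$.

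For nonprojective $M$, let $\rho(M)$ be the least ordinal $\alpha$ such that $F(M)\ne0$ for some $F\in\AA_\alpha$. We may take $F$ to be $\rho(M)$-critical.

\begin{lemma}\label{C1}
If $\NP(M)\ne\emptyset$, then $\rho(M)<\KGdim\AA$.
\end{lemma}

\begin{proof}
Let $F$ be $\rho(M)$-critical and $t\in\m$. One of $tF$ and $F/tF$ vanishes at $M$, so $tF(M)=0$ by Nakayama's lemma. Hence $G(M)$ has finite length for every $G\in\AA_{\rho(M)}$. This fails for $G=\sHom(-,M)$.
\end{proof}

The following lemma is the key to this section. Its first step is a lifting argument of the kind used by Guralnick \cite{Gu85}.

\begin{lemma}\label{C2}
Let $M_1,\dots,M_l,N\in\CC$ be indecomposable, $M=\bigoplus M_i$, $\xi\in\Ext^1(M,N)$ and $t\in\m$. Suppose that no power of $t$ kills $\xi\iota$ whenever $\iota:M_i\to M$ is a map whose $i$th component is the identity. Let
$$0\to N\to L\xrightarrow{p}M\to0$$
have class $t^a\xi$. For $a\gg0$, the module $L$ is indecomposable and nonprojective, and $\rho(L)<\rho(M_1)$.
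\end{lemma}

\begin{proof}
Let $X\in\CC$ be indecomposable. The modules $\Hom(X,X/\m^cX)$ have finite length and inverse limit $\End(X)$. So for $c\gg0$, every map $X\to X/\m^cX$ agrees modulo $\m$ with an endomorphism of $X$. If $\fa\subseteq\m^c$, an idempotent endomorphism of $X/\fa X$ therefore reduces modulo $\m$ to an idempotent in the image of the local ring $\End(X)$. By Nakayama's lemma it is $0$ or $1$.

Thus there is a parameter ideal $\fa$ such that $\overline N$ and all $\overline{M_i}$ are indecomposable, where bars denote reduction modulo $\fa$. Suppose that $t^a\in\fa$. The reduced sequence is exact because $M$ is MCM, and it splits because $t^a\xi$ vanishes in $\Ext^1(M,\overline N)$. Suppose that $L=L'\oplus L''$ with both summands nonzero. One component of $\overline N\to\overline{L'}\oplus\overline{L''}$, say the first, is a split monomorphism. Then so is $\overline{L''}\to\overline M$. By the exchange property, $\overline{L''}\to\bigoplus_{i\in I}\overline{M_i}$ is an isomorphism for some $I\neq\emptyset$. Hence $L''\to\bigoplus_{i\in I}M_i$ is surjective. Its target is MCM, so its kernel vanishes modulo $\fa$ and is zero. For $i\in I$ we obtain a map $\iota:M_i\to M$ which factors through $p$ and has $i$th component the identity. Then $t^a\xi\iota=0$, a contradiction. So $L$ is indecomposable.

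The hypothesis shows that $M_1$ is nonprojective. Take a $\rho(M_1)$-critical functor $F\subseteq\Ext^1(-,X)$ and $0\ne u\in F(M_1)$. Let $p'$ be the first component of $p$. The kernel of $\Ext^1(p,X)$ consists of pushouts of $t^a\xi$, so it lies in $t^a\Ext^1(M,X)$. By Krull's intersection theorem, $up'\ne0$ for $a\gg0$; in particular $L$ is nonprojective. Suppose that $\rho(L)\ge\rho(M_1)$. Then $\langle up'\rangle\notin\AA_{<\rho(M_1)}$, so $F/\langle up'\rangle$ vanishes at $M_1$. Thus $u=up'g$ for some $g:M_1\to L$. As $\End(M_1)$ is local, $p'g$ is an automorphism. Now $\iota=pg(p'g)^{-1}$ contradicts the hypothesis.
\end{proof}

For $l=1$, the lemma applies whenever $\xi$ is concentrated at $\p$ and $t\notin\p$. The extension then splits at all other points of $U$.

\begin{proposition}\label{C3}
Let $r\ge1$, let $N_0,\dots,N_r\in\CC$ be indecomposable, and let $\p_1,\dots,\p_r\in U$ be distinct. If $\Ext^1(N_0\oplus\dots\oplus N_{j-1},N_j)_{\p_j}\ne0$ for $1\le j\le r$, then $\KGdim\AA\ge r+1$.
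\end{proposition}

\begin{proof}
We construct indecomposable modules $L_0=N_0,L_1,\dots,L_r$ such that $L_j$ is isomorphic to $N_0\oplus\dots\oplus N_j$ at each $\p_i$ with $i>j$. Given $L_{j-1}$, there is a class in $\Ext^1(L_{j-1},N_j)$ concentrated at $\p_j$, and Lemma \ref{C2} provides $L_j$. Together with Lemma \ref{C1}, it gives $\KGdim\AA>\rho(L_0)>\dots>\rho(L_r)\ge0$.
\end{proof}

\begin{theorem}\label{C4}
Let $M\in\CC$ be indecomposable.
\begin{enumerate}[\rm(1)]
\item If $\KGdim\AA\le n$ with $n\ge1$, then $|\NP(M)|\le n-1$. In particular, $\KGdim\AA\le1$ implies that $\LL$ is an isolated singularity.
\item If $\LL$ is Gorenstein, then $|\NP(M)|\le1$.
\item In all cases, $|\NP(M)|\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{C3} with $N_0=M$ and with suitable summands $N_j$ of $\Omega M$.

(2) Take a counterexample with $\rho(M)$ minimal, and distinct $\p,\q\in\NP(M)$. Since $\LL$ is Gorenstein, $\Omega M$ has a single nonprojective indecomposable summand $N$, and $\NP(N)=\NP(M)$. The natural class $\xi\in\Ext^1(M,N)$ is nonzero at $\p$ and at $\q$. Lemma \ref{C2}, applied to a multiple of $\xi$ concentrated at $\p$, gives a sequence $0\to N\to L\xrightarrow{p}M\to0$ which splits at $\q$. The class $\xi p$ is nonzero at $\q$ and vanishes on $N$. A multiple of it concentrated at $\q$ gives $0\to N\to L'\to L\to0$ with $L'$ indecomposable and $\rho(L')<\rho(M)$. This sequence splits at $\p$, and the summand $N_\q$ of $L_\q$ lifts to $L'_\q$. Hence $\p,\q\in\NP(L')$, contradicting minimality.

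(3) Take a counterexample with $\rho(M)$ minimal, and distinct $\p_1,\p_2,\p_3\in\NP(M)$. Choose $t\in\m$ outside these primes, and classes $\xi_i\in\Ext^1(M,N_i)$ concentrated at $\p_i$, with $N_i$ indecomposable. For $i=1,2$, let $0\to N_i\to M_i\xrightarrow{p_i}M\to0$ have class $t^a\xi_i$. For $a\gg0$, the $M_i$ are indecomposable and $\rho(M_i)<\rho(M)$.

We claim that, for $a\gg0$, there is no $g:M_1\to M$ such that a power of $t$ kills both $\xi_2g$ and $\xi_3(g-p_1)$. Take $0\to\Omega M\xrightarrow{j}P\xrightarrow{\pi}M\to0$ with $P$ projective, and represent $\xi_1$ by $\epsilon:\Omega M\to N_1$. Choose $\lambda\in R\setminus(\p_2\cup\p_3)$ with $\lambda\xi_1=0$, and write $\lambda\epsilon=hj$. The module $M_1$ is the cokernel of $(j,-t^a\epsilon):\Omega M\to P\oplus N_1$. The map $(\lambda,-t^ah):P\to P\oplus N_1$ induces $s:M\to M_1$ with $p_1s=\lambda$. A map $g:M_1\to M$ is a pair $(g',g'')$ with $g'j=t^ag''\epsilon$, and then $gs\pi=\lambda g'-t^ag''h$. Two applications of the Artin--Rees lemma give a constant $c$, independent of $a$ and $g$, such that
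$$g'\in\phi\pi+t^{a-c}\Hom(P,M)\quad\text{and hence}\quad gs\in\lambda\phi+t^{a-2c}\End(M)$$
for some $\phi\in\End(M)$. Let $E_i$ be $\Ext^1(M,N_i)$ modulo $t$-power torsion. If $g$ is as in the claim, composition with $s$ yields
$$\lambda\xi_2\phi\in t^{a-2c}E_2,\qquad\lambda\xi_3(\phi-1)\in t^{a-2c}E_3.$$
One of $\phi$ and $\phi-1$ is invertible, so $\lambda\xi_i\in t^{a-2c}E_i$ for $i=2$ or $i=3$. But $\lambda\xi_i\ne0$ in $E_i$, so this fails for $a\gg0$. This proves the claim, which also holds with the indices $1$ and $2$ interchanged.

Now consider $\xi=(\xi_3p_1,-\xi_3p_2)\in\Ext^1(M_1\oplus M_2,N_3)$. If a power of $t$ kills $\xi\iota$ for some $\iota=(1,f)$, then $g=p_2f$ contradicts the claim. The case $\iota=(f,1)$ is symmetric. So Lemma \ref{C2} gives an indecomposable $L$ with $\rho(L)<\rho(M_1)<\rho(M)$. At $\p_1$, the module $L$ has $M_2$, and hence $M$, as a summand. Likewise $M$ is a summand at $\p_2$. At $\p_3$, the maps $p_1,p_2$ have sections $s_1,s_2$, and $\xi$ vanishes on the split monomorphism $(s_1,s_2)$, which therefore lifts to $L$. Thus $\p_1,\p_2,\p_3\in\NP(L)$, contradicting minimality.
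\end{proof}

For commutative rings of dimension at most two, we can count all the singular points at once.

\begin{theorem}\label{C5}
Let $\LL=R$ and $\dim R\le2$. If $\KGdim\AA\le n$ with $n\ge1$, then $U$ has at most $n-1$ singular points.
\end{theorem}

\begin{proof}
The singular locus is closed, so by Theorem \ref{B3} the number $r$ of singular points of $U$ is finite. We may assume $r\geq1$. If $\dim R=1$, then $R_{\mathrm{red}}$ is an indecomposable MCM module which is nonfree at each of them, and Theorem \ref{C4}(1) applies.

Let $\dim R=2$. By Theorem \ref{B3}, $R$ is reduced. For a minimal prime $\q$, the normalization $N(\q)$ of $R/\q$ is an indecomposable MCM module. Let $\p\supseteq\q$ be a singular point of $U$, and put $S=R_\p$. Then $N(\q)_\p$ is a regular ring, so it is not free over $S$. By Corollary \ref{B4}, $S$ has multiplicity two. So $\p$ contains at most one further minimal prime $\q'$. If it does, then $N(\q)_\p=S/\q S$ and $N(\q')_\p=S/\q'S$ are discrete valuation rings. Moreover $\q S$ is torsion-free of rank one over the latter, so $\q S\cong S/\q'S$. The sequence $0\to\q S\to S\to S/\q S\to0$ then shows that $\Ext^1(N(\q),N(\q'))_\p\neq0$.

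Start by visiting one irreducible component $\q_0$, and put $N_0=N(\q_0)$. At step $j$, choose an unused singular point $\p_j$ on a visited component $\q$. If $\p_j$ lies on a second component $\q'$, put $N_j=N(\q')$ and declare $\q'$ visited. Otherwise take any indecomposable $N_j$ with $\Ext^1(N(\q),N_j)_{\p_j}\ne0$. When no step is possible, the union of the visited components is open and closed in $U$, since components meet only in singular points. As $R$ has depth two, $U$ is connected \cite{Ha62}. So all $r$ points have been used, and Proposition \ref{C3} gives $n\ge r+1$.
\end{proof}

\section{Isolated singularities of dimension two}\label{D}

The goal of this section is the following theorem.

\begin{theorem}\label{D1}
Let $\dim R=2$, and let $\LL$ be an isolated singularity. Then $\AA/\AA_0$ has no simple object. Hence $\KGdim\AA=0$ if $\LL$ is of finite CM representation type, and $\KGdim\AA=\infty$ otherwise.
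\end{theorem}

We keep these hypotheses throughout the section. The centre of $\LL$ has depth two, and $\LL$ is hereditary in codimension one. So the centre is a product of complete normal local domains. Treating the blocks separately and using Cohen's structure theorem, we may assume that $R$ is regular.

We use the following facts; see \cite[1.4.2, 1.5 and \S3.4]{Iy07} and also \cite{RV89}. The functor $(-)^*=\Hom(-,\LL)$ is a duality between $\CC$ and $\CC(\LL^{\rm op})$, and $\nu=\Hom_R((-)^*,R)$ is an autoequivalence of $\CC$. There is a functorial isomorphism of finite length modules
\begin{equation}\label{ARD}
D\Ext^1(M,X)\cong\sHom(\nu^{-1}X,M).
\end{equation}
Every indecomposable $N\in\CC$ has an exact sequence $0\to\nu N\to\theta N\to N$ with terms in $\CC$, in which $\nu N\to\theta N$ is minimal left almost split and $\theta N\to N$ is minimal right almost split. The latter map has cokernel of finite length. This is the Auslander--Reiten sequence, or the fundamental sequence if $N$ is projective. In particular, for indecomposable $N$ and $N'$,
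\begin{equation}\label{mesh}
N'\text{ is a summand of }\theta N\iff\nu N\text{ is a summand of }\theta N'.
\end{equation}

Let $e(M)$ be the rank of $M$ over $R$. Since $\LL$ is generically semisimple, $e(M)=e(M^*)=e(\nu M)$. Hence $e(\theta N)=2e(N)$. So at most one indecomposable summand of $\theta N$, counted with multiplicity, has rank greater than $e(N)$. If there is one, we call it $N^+$ and write $\theta N=N^+\oplus N^-$. Let $h(N)$ be the supremum of the ranks of $N,N^+,N^{++},\dots$, as far as these are defined. Note that $h(\nu N)=h(N)\ge e(N)$.

The next lemma is an elementary instance of the method of additive functions \cite{HPR80}.

\begin{lemma}\label{D2}
Let $N\in\CC$ be indecomposable.
\begin{enumerate}[\rm(1)]
\item If $N'$ is an indecomposable summand of $\theta N$, then $h(N')=h(N)$.
\item If $h(N)=\infty$, then $e(N^-)<e(N)$ and $(N^+)^-\cong\nu N$.
\end{enumerate}
\end{lemma}

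\begin{proof}
(1) We use \eqref{mesh}. If $e(N')>e(N)$, then $N'=N^+$. If $e(N')<e(N)$, then $\nu N=(N')^+$. If the ranks are equal, then neither $N^+$ nor $(N')^+$ exists.

(2) The inequality follows from $e(N^+)>e(N)$. By \eqref{mesh}, an indecomposable summand $A$ of $N^-$ has $2e(A)=e(\theta A)\ge e(N)$. So $N^-$ is zero or indecomposable. The same holds for $(N^+)^-$, which has $\nu N$ as a summand.
\end{proof}

\begin{lemma}\label{D3}
Let $F\in\AA$ and $u\in F(N)$, where $N$ is indecomposable with $h(N)<\infty$. Then $\langle u\rangle$ has finite length.
\end{lemma}

\begin{proof}
Suppose not. The radical of $\langle u\rangle$ has colength one and is generated by the restrictions of $u$ to the indecomposable summands of $\theta N$. One of these again generates a functor of infinite length. Repeating this, we get irreducible maps $\dots\to N_2\to N_1\to N_0=N$ between indecomposable modules such that $u$ is nonzero in $\varinjlim F(N_i)$. By Lemma \ref{D2}(1), $e(N_i)\le h(N)$.

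Put $L=\varprojlim N_i$. By Matlis duality, inverse limits are exact on systems of finitely generated $R$-modules. Apply this to the Koszul complexes of a regular system of parameters. We find that $L$ has no higher Koszul homology, and that $L/\m L=\varprojlim N_i/\m N_i$ has dimension at most $h(N)$. As $L\subseteq\prod N_i$ is $\m$-adically separated, it is finitely generated \cite[Theorem 8.4]{Ma86}. Hence $L\in\CC$.

Suppose that $L$ has an indecomposable summand $\nu A$. Each projection $\nu A\to N_i$ factors through $N_{i+1}\to N_i$, so it is a radical map. Take the inverse limit of the surjections $\Hom(\theta A,N_i)\to\rad(\nu A,N_i)$. It follows that the inclusion $\nu A\to L$ factors through $\nu A\to\theta A$, which is absurd. So $L=0$.

Embed $F$ in some $\Ext^1(-,X)$. By \eqref{ARD}, the Matlis dual of $\varinjlim\Ext^1(N_i,X)$ is a quotient of $\varprojlim\Hom(\nu^{-1}X,N_i)=\Hom(\nu^{-1}X,L)=0$. Hence $\varinjlim F(N_i)=0$, a contradiction.
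\end{proof}

We write $S_N$ for the simple top of $\Hom(-,N)$, and $\rad^iG$ and $\soc^iG$ for the terms of the radical and socle series of $G$.

\begin{proposition}\label{D4}
Every $1$-critical $F\in\AA$ has a $1$-critical subquotient $G$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $\rad^iG/\rad^{i+1}G\cong S_{Z_i}$ for all $i\ge0$, where $Z_{i+1}=Z_i^+$.
\item $\soc^{i+1}G/\soc^iG\cong S_{W_i}$ for all $i\ge0$, where $W_{i+1}=\nu^{-1}W_i^+$.
\item $\soc^iG\subseteq\rad^iG$ for all $i$, and for each $M\in\CC$ these two functors agree at $M$ when $i\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an indecomposable $Z$ of least rank for which some $u\in F(Z)$ generates a functor of infinite length. By Lemma \ref{D3}, $h(Z)=\infty$. Since $e(Z^-)<e(Z)$, the restriction $u^-$ of $u$ to $Z^-$ generates a functor of finite length. So $G=\langle u\rangle/\langle u^-\rangle$ is $1$-critical. It is generated by an element of $G(Z)$ which vanishes on $Z^-$.

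Then $\rad G$ is generated by the restriction of this element to $Z^+$. The composite $\nu Z\to Z^+\oplus Z^-\to Z$ is zero, so the new generator vanishes on the irreducible map $\nu Z\to Z^+$. By Lemma \ref{D2}(2), this map is the component $(Z^+)^-\to Z^+$ for a suitable decomposition of $\theta Z^+$. By induction, $G$ satisfies (1).

If $G$ satisfies (1), then each $\rad^iG$ has a unique maximal subfunctor. So every subfunctor of $G$ is some $\rad^iG$ or lies in $\Theta=\bigcap_i\rad^iG$. Those of finite length lie in $\Theta$. A $1$-critical subquotient of $G$ therefore has the form $\rad^iG/H$ with $H\subseteq\Theta$, and it again satisfies (1).

By \eqref{ARD}, $G\mapsto DG((-)^*)$ is an exact duality from $\AA$ to $\mod\sCC(\LL^{\rm op})$. It sends $S_N$ to $S_{N^*}$. Dualizing the sequence that starts in $N$ shows that $(N^*)^+\cong(\nu^{-1}N^+)^*$. So the first part of the proof, applied to $\LL^{\rm op}$, gives a $1$-critical subquotient of $G$ satisfying (2). We replace $G$ by it; then (1) still holds.

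It remains to prove (3). We have $\soc^iG\subseteq\Theta$. Since $G(M)$ has finite length, $(\rad^iG)(M)=\Theta(M)$ for $i\gg0$. The subfunctor generated by $\Theta(M)$ is finitely generated and has infinite colength. As $G$ is $1$-critical, it has finite length, and so it lies in $\soc^iG$ for $i\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D1}]
Let $K$ be the split Grothendieck group of $\CC$, which is free on the indecomposable modules. For $F\in\AA$ with resolution \eqref{res}, put $\chi(F)=[Z]-[Y]+[X]\in K$. Being the Euler characteristic of a projective resolution, $\chi$ is well defined and additive. Clearly $e(\chi(F))=0$.

Let $A$ be indecomposable, and suppose that $F$ vanishes on $A\oplus\theta A\oplus\nu A$. We claim that $[\nu A]$ has coefficient zero in $\chi(F)$. The first three functors in the exact sequence
$$0\to\Hom(A,-)\to\Hom(\theta A,-)\to\Hom(\nu A,-)\to\Hom(\nu A,-)/\rad(\nu A,-)\to0$$
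are exact on $0\to X\to Y\to Z\to0$. Hence so is the last one, whose length is proportional to the multiplicity of the summand $\nu A$. This proves the claim.

Suppose that $\AA$ has a $1$-critical object, and take $G$ as in Proposition \ref{D4}. All $Z_i$ and $W_i$ have $h=\infty$. For $N$ with $h(N)=\infty$, put
$$\delta(N)=[N]-[N^-],\qquad\delta'(N)=[\nu N]-[N^-].$$
By Lemma \ref{D2}(2), both have positive rank, and for nonprojective $N$ we have
$$\chi(S_N)=[N]-[N^+]-[N^-]+[\nu N]=\delta(N)-\delta(N^+)=\delta'(N)-\delta'(\nu^{-1}N^+).$$
Summing over the first $i$ radical layers and the first $i$ socle layers gives
$$\chi(G)=\delta(Z_0)+\delta'(W_0)-\delta(Z_i)-\delta'(W_i)+\chi(\rad^iG/\soc^iG).$$
Fix an indecomposable module. For $i\gg0$ it does not occur in the last term, by the claim and Proposition \ref{D4}(3). Nor does it occur in $\delta(Z_i)=[Z_i]-[\nu Z_{i-1}]$ or in $\delta'(W_i)=[\nu W_i]-[W_{i-1}]$, since the ranks of these modules tend to infinity. Therefore $\chi(G)=\delta(Z_0)+\delta'(W_0)$. This has positive rank, a contradiction.

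Thus $\AA_\alpha=\AA_0$ for all $\alpha$. Finally, $\AA=\AA_0$ if and only if $\LL$ is of finite CM representation type \cite[Remark 3.15]{HY26}.
\end{proof}

\section{Chains of planes}\label{E}

In this section $k$ is any field, $n\ge2$, and
$$\LL=R=k[\![x_0,\dots,x_n]\!]/(x_ix_j:|i-j|\ge2).$$
This is the completed Stanley--Reisner ring of a path, so it is reduced and Cohen--Macaulay of dimension two. Its components are the planes $P_i=k[\![x_{i-1},x_i]\!]$ for $1\le i\le n$. The singular points of $U$ are the axes $\p_i=(x_j:j\ne i)$ for $1\le i\le n-1$.

\begin{theorem}\label{E1}
For this ring, $\KGdim\AA=n$.
\end{theorem}

Theorem \ref{C5} gives the lower bound. For the upper bound we need the MCM modules and the maps between them. Write $f|_i\in k[\![x_i]\!]$ for the restriction of $f$ to the $x_i$-axis. For an interval $I=[p,q]\subseteq[1,n]$ and $a=(a_p,\dots,a_{q-1})\in\Z^{q-p}$, put
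$$L(I,a)=\Bigl\{(f_i)\in\prod_{i\in I}P_i\Bigm| f_{i+1}|_i=x_i^{a_i}f_i|_i\text{ in }k(\!(x_i)\!)\text{ for }p\le i<q\Bigr\}.$$
This module is MCM by the depth lemma. For $i\in I$, its projection to $P_i$ has cokernel of finite length. Hence $\Hom(L(I,a),P_i)$ is the free $P_i$-module on this projection; it is zero for $i\notin I$. So a homomorphism $L(J,b)\to L(I,a)$ is multiplication by a tuple $(h_i)_{i\in I\cap J}$ with $h_i\in P_i$. For each pair $i,i+1\in I$, the tuple is subject to the following condition:
\begin{equation}\label{hom}
\begin{cases}
h_{i+1}|_i=x_i^{a_i-b_i}h_i|_i&\text{if }i,i+1\in J,\\
h_j|_i=0&\text{if }\{i,i+1\}\cap J=\{j\}.
\end{cases}
\end{equation}

\begin{lemma}\label{E2}
Let $m\in I\cap J$ and $v\ge0$. Consider homomorphisms $L(J,b)\to L(I,a)$ with $h_m|_m=x_m^v$.
\begin{enumerate}[\rm(1)]
\item Whether one exists depends only on $I$, $J$, $m$ and the signs of $v$, $v+a_m-b_m$ and the $a_i-b_i$, as far as these numbers are defined.
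\item Suppose that $m=\max I=\max J$. One exists if $v\ge1$. If $v=0$, one exists in at least one of the two directions.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions \eqref{hom} with $i\ge m$ can be solved exactly when $h_m|_m$ lies in a certain ideal $\mathfrak r_m$ of $k[\![x_m]\!]$. Those with $i<m$ can be solved exactly when $h_m|_{m-1}$ lies in an ideal $\mathfrak l_m$ of $k[\![x_{m-1}]\!]$. The only relation between the two restrictions of an element of $P_i$ is that their constant terms agree. So the homomorphism exists if and only if $x_m^v\in\mathfrak r_m$ and, in case $v=0$, also $1\in\mathfrak l_m$.

For the same reason we have the following recursions. The ideal $\mathfrak r_m$ is the unit ideal if $m+1\notin I$, and is zero if $m+1\in I\setminus J$. Otherwise $x_m^v\in\mathfrak r_m$ if and only if either $v+a_m-b_m>0$, or $v+a_m-b_m=0$ and $1\in\mathfrak r_{m+1}$. Likewise, $\mathfrak l_m$ is the unit ideal if $m-1\notin I$, and is zero if $m-1\in I\setminus J$. Otherwise $1\in\mathfrak l_m$ if and only if either $b_{m-1}>a_{m-1}$, or $b_{m-1}=a_{m-1}$ and $1\in\mathfrak l_{m-1}$. Both assertions follow.
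\end{proof}

The MCM $R$-modules were classified by Burban and Drozd \cite[Section 11]{BD17}. We include a direct proof of the form of their result that we need.

\begin{proposition}\label{E3}
Every MCM $R$-module is a direct sum of modules $L(I,a)$, and is an iterated extension of the modules $P_i$.
\end{proposition}

\begin{proof}
We prove the first assertion for modules supported on the first $m$ planes, by induction on $m$. An MCM module supported on a single plane is free over it. Let $M$ be supported on the first $m+1$ planes, and put $N=M^\vee=\Hom(M,\omega)$. The submodules $N'=(0:_Nx_{m+1})$ and $N''=(0:_N(x_0,\dots,x_{m-1}))$ are MCM, being kernels of maps between MCM modules. They are supported on the first $m$ planes and on $P_{m+1}$, respectively. Their sum is direct, and $C=N/(N'\oplus N'')$ is killed by $\p_m$. Dualizing, we obtain an exact sequence
$$0\to M\to M'\oplus M''\xrightarrow{(\alpha,-\beta)}W=\Ext^1(C,\omega)\to0$$
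with $M'=(N')^\vee$ and $M''=(N'')^\vee$. By the depth lemma, $W$ is torsion-free over $R/\p_m=k[\![x_m]\!]$. So it embeds in $W_{\p_m}=k(\!(x_m)\!)^w$. The cokernels of $\alpha$ and $\beta$ embed in $\Ext^1(N/N'',\omega)$ and $\Ext^1(N/N',\omega)$. These vanish at $\p_m$, because $N/N''$ and $N/N'$ embed in sums of copies of $N$.

The module $M''$ is free over $P_{m+1}$, and by induction $M'$ is a sum of modules $L(I,a)$. The summands with $m\notin I$ are killed by $\alpha$ and split off from $M$. On each remaining summand $L_j$, the map $\alpha$ is $f\mapsto f_m|_m$ times a column vector. Thus $\alpha$ and $\beta$ are matrices of rank $w$ over $k(\!(x_m)\!)$. Choose bases so that $\beta=(1_w\ 0)$. We may still apply row operations over $k[\![x_m]\!]$ to $\alpha$, since an automorphism of $M''$ undoes their effect on $\beta$. By Lemma \ref{E2}(2), we can number the $L_j$ so that there is a map $L_j\to L_l$ with $h_m|_m=1$ whenever $l<j$. Automorphisms of $M'$ then allow us to add any $k[\![x_m]\!]$-multiple of a column of $\alpha$ to a column on its right, and any $x_mk[\![x_m]\!]$-multiple to a column on its left.

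Take an entry of $\alpha$ of least order, as far to the left as possible. Clear its row, then its column, and rescale it to a power of $x_m$. Repeat with the remaining rows and columns. In the end each row has just one nonzero entry $x_m^c$, and these entries lie in distinct columns. Such a row imposes the equation $f_{m+1}|_m=x_m^cf_m|_m$ between one $L_j$ and one copy of $P_{m+1}$. This proves the first assertion.

Let $I=[p,q]$ with $p<q$. The module $L(I,a)$ projects onto $L([p,q-1],(a_p,\dots,a_{q-2}))$ if $a_{q-1}\ge0$, and onto $P_q$ if $a_{q-1}<0$. The kernel is nonzero and MCM. The second assertion follows by induction on the multiplicity.
\end{proof}

\begin{lemma}\label{E4}
Let $1\le m\le n$ and $H=\Hom(-,P_m)$. Then $G=H/x_{m-1}H$ belongs to $(\mod\CC)_n$.
\end{lemma}

\begin{proof}
We have $G(L(J,b))=k[\![x_m]\!]$ if $m\in J$, and $G(L(J,b))=0$ otherwise. A homomorphism acts as multiplication by $h_m|_m$. By Proposition \ref{E3}, a subobject $G'\subseteq G$ is determined by the set
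$$\Sigma(G')=\{(J,b,v)\mid v\geq0,\ x_m^v\in G'(L(J,b))\}\ \subseteq\ \bigsqcup_{J\ni m}\Z^{|J|}.$$
On each $\Z^{|J|}$, let $\Phi$ be the set of linear forms $b_i$, $v$ and, if defined, $v-b_m$. The functor $G'$ is generated by finitely many elements $x_m^w\in G(L(I,a))$, and $\Sigma$ takes sums to unions. So by Lemma \ref{E2}(1), $\Sigma(G')$ is defined on each $\Z^{|J|}$ by a finite Boolean combination of inequalities $\phi\ge c$, with $\phi\in\Phi$ and $c\in\Z$.

By a \emph{flat} we mean a nonempty affine subspace of some $\mathbb Q^{|J|}$ defined by a possibly empty set of equations $\phi=c$ of this kind. We claim the following for subobjects $G''\subseteq G'\subseteq G$: if $\Sigma(G')\setminus\Sigma(G'')$ is covered by finitely many flats of dimension at most $j$, then $G'/G''\in(\mod\CC)_j$. Since $|J|\le n$, the case $j=n$ proves the lemma.

We use induction on $j$, starting from the trivial case $j=-1$, where we put $(\mod\CC)_{-1}=0$. Fix a cover by $s$ flats, and let $G''=G_0\subseteq\dots\subseteq G_l=G'$ be any chain of subobjects. Choose an integer $c$ larger than the absolute values of all constants used to define the sets $\Sigma(G_i)$. Call an integral point of a flat $A$ \emph{general} if $|\phi|>c$ there for every $\phi\in\Phi$ which is nonconstant on $A$. The other integral points of $A$ lie in finitely many flats of smaller dimension. For a general point of $A$, membership in each $\Sigma(G_i)$ depends only on the signs of these forms, of which there are at most $n+1$. The sets $\Sigma(G_i)\setminus\Sigma(G_{i-1})$ are disjoint, so at most $2^{n+1}s$ of them contain a general point of a flat in the cover. By induction, all other factors $G_i/G_{i-1}$ lie in $(\mod\CC)_{j-1}$. The bound does not depend on the chain, so $G'/G''\in(\mod\CC)_j$.
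\end{proof}

\begin{proof}[Proof of Theorem \ref{E1}]
It remains to show that $\AA=\AA_n$. Let $H=\Hom(-,P_m)$. Multiplication by $x_{m-1}x_m$ on $P_m$ factors through $R$, so $\sHom(-,P_m)$ is a quotient of $H/x_{m-1}x_mH$. The latter is an extension of $H/x_{m-1}H$ by $H/x_mH$. Lemma \ref{E4} and the symmetry $x_i\leftrightarrow x_{n-i}$ give $\sHom(-,P_m)\in\AA\cap(\mod\CC)_n=\AA_n$. The functor $\sHom(-,Z)$ is half exact in $Z$, so it lies in $\AA_n$ for all $Z\in\CC$ by Proposition \ref{E3}. Every object of $\AA$ is a quotient of such a functor.
\end{proof}

\begin{remark}\label{E5}
For $n=2$, the ring $R$ is the surface singularity $(A_\infty)$, and Theorem \ref{E1} agrees with \cite{Hi22}. This ring is Gorenstein, and $\NP(P_1)=\{\p_1\}$. For every $n\ge3$ we have $\NP(P_2)=\{\p_1,\p_2\}$. So none of the bounds in Theorem \ref{I2}(2) can be lowered.
\end{remark}

\begin{proof}[Proof of Corollary \ref{I5}]
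By Theorem \ref{D1}, the only finite value for an isolated singularity is $0$, and regular rings attain it. All other orders have $\KGdim\AA\ge2$ by Theorem \ref{C4}(1). Every $n\ge2$ occurs by Theorem \ref{E1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB89} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem{Av98} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{Ba86} D. Baer, \emph{Homological properties of wild hereditary Artin algebras}, Representation theory I, Lecture Notes in Math. 1177, Springer, 1986, 1--12.

\bibitem{Bu21} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BD17} I. Burban and Yu. Drozd, \emph{Maximal Cohen--Macaulay modules over non-isolated surface singularities and matrix problems}, Mem. Amer. Math. Soc. \textbf{248} (2017), no. 1178. Numbering as in arXiv:1002.3042.

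\bibitem{Ga62} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Ge85} W. Geigle, \emph{The Krull--Gabriel dimension of the representation theory of a tame hereditary Artin algebra and applications to the structure of exact sequences}, Manuscripta Math. \textbf{54} (1985), 83--106.

\bibitem{Gu85} R. M. Guralnick, \emph{Lifting homomorphisms of modules}, Illinois J. Math. \textbf{29} (1985), 153--156.

\bibitem{HPR80} D. Happel, U. Preiser and C. M. Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Representation theory II, Lecture Notes in Math. 832, Springer, 1980, 280--294.

\bibitem{Ha62} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{He97} I. Herzog, \emph{The endomorphism ring of a localized coherent functor}, J. Algebra \textbf{191} (1997), 416--426.

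\bibitem{Hi22} N. Hiramatsu, \emph{Krull--Gabriel dimension of Cohen--Macaulay modules over hypersurfaces of countable Cohen--Macaulay representation type}, arXiv:2112.13504.

\bibitem{HY26} N. Hiramatsu and Y. Yoshino, \emph{Krull--Gabriel dimension and Cohen--Macaulay representations}, arXiv:2608.04491.

\bibitem{HL02} C. Huneke and G. J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

\bibitem{HL03} C. Huneke and G. J. Leuschke, \emph{Local rings of countable Cohen--Macaulay type}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3003--3007.

\bibitem{Iy07} O. Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv. Math. \textbf{210} (2007), 22--50.

\bibitem{Kr98} H. Krause, \emph{Generic modules over Artin algebras}, Proc. London Math. Soc. \textbf{76} (1998), 276--306.

\bibitem{LP19} I. Los and G. Puninski, \emph{The Ziegler spectrum of the D-infinity plane singularity}, arXiv:1612.00002.

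\bibitem{Ma86} H. Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge Univ. Press, 1986.

\bibitem{Pu18} G. Puninski, \emph{The Ziegler spectrum and Ringel's quilt of the A-infinity plane curve singularity}, Algebr. Represent. Theory \textbf{21} (2018), 419--446.

\bibitem{RV89} I. Reiten and M. Van den Bergh, \emph{Two-dimensional tame and maximal orders of finite representation type}, Mem. Amer. Math. Soc. \textbf{80} (1989), no. 408.

\bibitem{Sj76} G. Sj\"odin, \emph{A set of generators for $\operatorname{Ext}_R(k,k)$}, Math. Scand. \textbf{38} (1976), 199--210.

\end{thebibliography}
\end{document}
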